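\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clip}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1:}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cov}{cov}

\title{Secluded Partitions: Optimal Tolerance at Degree $(1+o(1))d$\\ and a New Euclidean Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of $\R^d$ is $(k,\eps)$-secluded when no closed $\ell_\infty$ ball of radius $\eps$ meets more than $k$ of its members. Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran proved that members of measure at most $1$ force $k\ge(1+2\eps)^d$, and hence $\eps\le\frac{\ln k}{d}$ for $k\le 2^d$. This bound on $\eps$ was known to be tight up to a constant factor for $k\ge d^{1+\Omega(1)}$, whereas the smallest possible degree is $d+1$.

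We show that the bound is tight almost all the way down: there are partitions with members of diameter at most $1$, degree $k=(1+o(1))d$ and tolerance $\eps=\Omega(\frac{\ln d}{d})$. Consequently the optimal tolerance is $\Theta(\frac{\ln k}{d})$ whenever $d+2d/(\ln d)^{1/3}\le k\le2^d$. We also show that this depends on the norm. In the Euclidean norm the degree is at least $\frac d{10}e^{\eps d/24}$, so linear degree forces $\eps=O(\frac1d)$.

The construction combines random sampling with corrugations in the style of convex integration. The lower bound is a Jacobian estimate.
\end{abstract}

\section{Introduction}

This paper concerns the trade-off between the two parameters in the following definition. Balls and diameters are taken in the $\ell_\infty$ norm unless another norm is named.

\begin{definition}[\cite{V22}]
A partition of $\R^d$ is \emph{$(k,\eps)$-secluded} if each closed ball of radius $\eps$ meets at most $k$ of its members. We call $k$ the \emph{degree} and $\eps$ the \emph{tolerance}.
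\end{definition}

Let $\eps^*(d,k)$ be the supremum of the tolerances of degree-$k$ partitions whose members have diameter at most $1$. Positive tolerance requires $k\ge d+1$, and $\eps^*(d,d+1)\ge\frac1{2d}$ \cite{V22}; see also \cite{HK}. Such members have outer measure at most $1$, so the main theorem of \cite{V23} applies to them.

\begin{theorem}[\cite{V23}]\label{thm:source}
If every member of a $(k,\eps)$-secluded partition of $\R^d$ has outer measure at most $1$, then $k\ge(1+2\eps)^d$. If also $k\le2^d$, then $\eps\le\frac{\ln k}{d}$.
\end{theorem}

The constructions of \cite{V23} come within a factor $O(\ln d)$ of this bound on $\eps$. Ghentiyala, Kamath, Kumar and Manurangsi \cite{GKKM} narrowed the gap with a random covering in the tradition of Erd\H{o}s and Rogers \cite{ER}. In every norm, and for $\frac1{2\eps}\in\{1,\dots,d\}$, they obtain degree $O(d\ln d\cdot e^{2\eps d})$. This gives $\eps^*(d,k)=\Theta(\frac{\ln k}d)$ for $k\ge d^{1+\Omega(1)}$. For $k=d\,(\ln d)^{O(1)}$ it gives tolerance only $O(\frac{\ln\ln d}{d})$, and it does not reach $k=O(d)$.

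Two questions remain. (1) Is the logarithm in Theorem~\ref{thm:source} attainable when the degree is close to its minimum, or does the topological bound $d+1$ multiply the volume bound? (2) Does the answer depend on the norm? We show that the logarithm is attainable in $\ell_\infty$ at degree $(1+o(1))d$, and that in $\ell_2$ the degree is at least linear in $d$ times an exponential in $\eps d$.

\subsection{Motivation}

\head{Rounding and Replicability} A secluded partition is a rounding scheme that sends all $\eps$-approximations of a point to at most $k$ values, at the price of multiplying the error by $O(1/\eps)$. This is used for pseudodeterministic and list replicable algorithms \cite{V23,DPVV}, where the list should be as short as possible. For coin bias estimation, the neighborhood Sperner lemma that accompanies Theorem~\ref{thm:source} yields nearly tight sample lower bounds \cite{CBPV}.

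\head{Sparse Partitions} The same objects appear as sparse partitions and consistent hashing. The constructions of Filtser \cite{Fil} for doubling metrics and of Czumaj et al.\ \cite{CFJ} for Euclidean space also have degree about $d$ times an exponential in $\eps d$. Volume arguments account only for the exponential.

\subsection{Our Contributions}

\subsubsection{A Construction with Optimal Tolerance}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $d$, there is a $(k,\eps)$-secluded partition of $\R^d$ with members of diameter at most $1$ and
\[
k\le d+\frac{2d}{(\ln d)^{1/3}},\qquad \eps=\frac{c\ln d}{d}.
\]
\end{theorem}

The degree is optimal up to a factor $1+o(1)$, and at the same time the tolerance is optimal up to a constant factor among all partitions of polynomial degree.

\begin{corollary}\label{cor:range}
There is a constant $c'>0$ such that, whenever $d\geq 2$ and $d+2d/(\ln d)^{1/3}\le k\le2^d$,
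\[
c'\,\frac{\ln k}{d}\le\eps^*(d,k)\le\frac{\ln k}{d}.
\]
The same bounds hold if members are only required to have outer measure at most $1$.
\end{corollary}

\head{What Remains Open} We do not determine the order of $\eps^*(d,k)$ for $d+1\le k<d+2d/(\ln d)^{1/3}$, and in particular not for $k=d+1$. Our constant $c$ is extremely small, and we make no claim that the rounding is efficiently computable.

\subsubsection{A Lower Bound on the Degree in the Euclidean Norm}

For members of diameter at most $1$, the bound $k\ge(1+2\eps)^d$ holds in every norm \cite{V23}. In $\ell_2$ it is not tight at near-linear degree.

\begin{theorem}\label{thm:euclid}
Let $0<\eps\le1$. Suppose the members of a partition of $\R^d$ have Euclidean diameter at most $1$, and each closed Euclidean ball of radius $\eps$ meets at most $k$ of them. Then $k\ge\frac d{10}e^{\eps d/24}$. Equivalently, $\eps\le\frac{24}{d}\ln\frac{10k}{d}$.
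\end{theorem}

This matches \cite{CFJ,GKKM} up to a factor $O(\ln d)$ in $k$ and the constant in the exponent. By Theorem~\ref{thm:main}, no bound of this form holds in $\ell_\infty$.

\subsection{Organization}
Section~\ref{sec:outline} outlines the proofs and Section~\ref{sec:notation} fixes notation. Section~\ref{sec:construction} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:range}. Section~\ref{sec:euclid} proves Theorem~\ref{thm:euclid}. Two routine facts are proved in the appendix.

\section{Proof Outlines of Main Results}\label{sec:outline}

We borrow several ideas. Corrugation at successively finer scales is due to Nash \cite{Nash} and was developed by Gromov \cite{Gro}; rank-one splittings are used as in \cite{MS}. Our random labels use the Gumbel-max form of correlated sampling, which is close to the sampling behind the spherical cubes of \cite{KORW}. Shifted grids are used as in \cite{HK}. The weights in Section~\ref{sec:euclid} are the Shapley values of \cite{LO}. We prove the versions that we need.

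\subsection{Proof Outline of the Construction Result}

A random unit grid cuts a small ball of radius $w$ with probability of order $wd$. The heart of the proof is a map $F:\R^d\to\R^m$, with $m\le d^{1-\delta}$, near whose level sets this can be improved to about $wd^{1-\delta}$ (Theorem~\ref{thm:level}). There are three ingredients.

\head{Freezing} Let the walls of a partition move at a speed proportional to that of a function $f$, and remove the points that are far from the walls. A path through the remaining points has to keep up with the walls, so $f$ changes slowly along it. Hence $O(\ln\Lambda)$ partitions slow $f$ down by a factor $\Lambda$ (Lemma~\ref{lem:freeze}).

\head{Carriers} Slowing $n$ functions one at a time takes $n$ partitions, which gains nothing. If their gradients are spread over many coordinates, however, it is enough to slow a single function by a factor $e^{o(n)}$ (Proposition~\ref{prop:carrier}). The reason is that a $b\times b$ sign matrix has row sums $b$ in absolute value but determinant at most $b^{b/2}$. This is where $\ell_\infty$ differs from $\ell_2$.

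\head{Iteration} These tools replace a cutting problem by several others. One has a smaller cutting probability, and the rest involve fewer variables (Lemma~\ref{lem:step}). After repeating this, each surviving problem either has a polynomially smaller cutting probability or has polynomially fewer variables. The variables of the second kind become coordinates of $F$.

\medskip
To build the partition we first freeze $F$, at a cost of $o(d)$ in the degree. What remains is easy to cut. This lets us slow almost all coordinates by a factor of order $\ln^2d$, at a further cost of $o(d)$. Then $(1+o(1))d$ shifted grids finish the construction.

\subsection{Proof Outline of the Lower Bound}

We map $x$ to a weighted average of points chosen from the nearby members. The weight of the $t$-th nearest member has gradient $O(\frac1{t\eps})$. The map stays close to the identity, so its Jacobian cannot be uniformly less than $1$. Hadamard's inequality turns this into a bound on $k$.

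\section{Notation}\label{sec:notation}

\begin{itemize}
\item We write $\clip t=\min(1,\max(0,t))$ and $[n]=\{1,\dots,n\}$. The letter $C$ denotes absolute constants. Outside Section~\ref{sec:euclid}, lengths and Lipschitz constants refer to $\ell_\infty$, and the norm of a matrix is its largest absolute row sum.
\item A \emph{domain} is a relatively open subset of $\R^N$ or of $[0,1]^N$. Paths have unit speed, and $\dist_D$ is the infimal length of a path inside $D$.
\item A function has \emph{slope} $v$ if it is $v$-Lipschitz near each point. The $j$-th smallest of finitely many functions of slope $v$ has slope $v$.
\item A \emph{row} of size $L$ is a list of $L$ continuous functions with values in $[0,1]$, called its \emph{labels}. It is \emph{$v$-good} at a point if at least half of its labels equal $1$ there and all of them are $v$-Lipschitz near that point. A set \emph{satisfies} a row if some label is positive on the whole set.
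\end{itemize}

A typical label is the rescaled distance to the walls of a grid in a block of coordinates. A connected set on which it is positive is bounded in those coordinates.

\section{New Constructions}\label{sec:construction}

\subsection{Prerequisite Results}

The first two facts are proved in Appendix~\ref{sec:facts}.

\begin{fact}\label{fact:slope}
Let $D$ be a domain.
\begin{enumerate}
\item[(a)] If $h\ge0$ has slope $v$ on $D$ and $g\ge0$ has slope $v$ on $\{h>0\}$, then $\min(g,h)$, extended by $0$, has slope $v$ on $D$.
\item[(b)] If $f$ changes by at most $v\Theta+a$ along every path in $D$ of length $\Theta$, then $f$ is within $a$ of a function of slope $v$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:lists}\leavevmode
\begin{enumerate}
\item[(a)] Choose $m$ lists of $r$ independent uniform elements of $[L]$, where $mr/L\le2^{r/2}$. With probability at least $1-2^{-L}$, every subset of $[L]$ of size at least $L/2$ is missed by fewer than $4L/r$ lists.
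\item[(b)] Let $0<\omega<10^{-3}$, and fix at most $N$ lists of $n$ elements of $[N]$. One can attach an offset $\theta\in[0.1,0.2]$ to each entry $a$ of each list so that the following holds. Define the \emph{gap} of a list at $z\in[0,1]^N$ as the $(\lfloor1000\omega n\rfloor+1)$-th smallest of its numbers $|z_a-\theta|$. Then at every $z$, fewer than $N/(n\omega^2)$ lists have gap less than $7\omega$.
\end{enumerate}
\end{fact}

The next lemma produces labels that depend only mildly on each variable. Put $\Gamma_n=800\ln(100n)$.

\begin{lemma}[Sampling]\label{lem:sample}
Let $\mathcal U$ be a family of nonempty subsets of $[n]$ that is closed under supersets. Let $P\subseteq[0,1]^N$ consist of points that differ from one fixed vector in at most $N_0$ coordinates, where $1\le N_0\le N$. Let $a_1,\dots,a_n$ be a random list of coordinates such that, for each $z\in P$, the set $\{i:z_{a_i}=1\}$ lies in $\mathcal U$ with probability at least $0.98$. There is a random function $\phi:\R^n\to[0,1]$, independent of the list, with these properties.
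\begin{enumerate}
\item[(a)] It is $\Gamma_n$-Lipschitz in each variable.
\item[(b)] If $\phi>0$ on a connected set, then for some $U\in\mathcal U$ all variables in $U$ are positive on that set.
\item[(c)] Take $L\ge CN_0\ln(enN/N_0)$ independent copies of $\phi(z_{a_1},\dots,z_{a_n})$. With probability at least $0.9$, at every $z\in P$ at least $0.9L$ of them equal $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq[n]$ let $w_U(y)=\prod_{i\in U}(100n)^{4y_i-2}$ and $S_U=\ln w_U-\ln X_U$, where the $X_U$ are independent exponential variables of mean $1$. Define
\[
\phi(y)=\Big\langle\max_{U\in\mathcal U}\min\Big(200\big(S_U(y)-\max_{U'\ne U}S_{U'}(y)\big),\ 8\min_{i\in U}y_i\Big)\Big\rangle ,
\]
where $U'$ ranges over all subsets of $[n]$. Part (a) is immediate. Where $\phi>0$ the maximizer of $S_U$ is unique, hence locally constant, and this gives (b).

Fix $y\in[0,1]^n$ with $\{i:y_i=1\}\in\mathcal U$. The score $S_U$ exceeds all others by $t$ with probability
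\[
\frac{e^{-t}w_U}{e^{-t}w_U+\sum_{U'\ne U}w_{U'}}\ge \frac{e^{-t}w_U}{\sum_{U'}w_{U'}} .
\]
Under the product distribution proportional to $w_U$, with probability at least $0.99$ the set $U$ contains every $i$ with $y_i=1$ and no $i$ with $y_i\le\frac14$. Take $t=0.01$. With probability at least $0.98$ the expression inside $\clip{\cdot}$ is at least $2$ at $y$, and then $\phi=1$ within distance $1/(n\Gamma_n)$ of $y$.

The set $P$ contains a $1/(n\Gamma_n)$-net of size at most $\binom N{N_0}\lceil n\Gamma_n\rceil^{N_0}$. At a net point each copy succeeds with probability at least $0.96$. Hoeffding's inequality and a union bound give (c).
\end{proof}

We also need to make rows out of a list in which only one function is known to be large.

\begin{lemma}\label{lem:dyadic}
Let $e_1,\dots,e_m:[0,1]^N\to[0,1]$ be $v$-Lipschitz. For $0\le i\le\lceil\log_2m\rceil$ there are a row $R_i$ of size $\lceil Cm2^{-i/2}\rceil$ and a function $\sigma_i:[0,1]^N\to[0,1]$ such that:
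\begin{enumerate}
\item[(a)] $\sigma_i$ and the labels of $R_i$ are $C4^iv$-Lipschitz, and $R_i$ is $C4^iv$-good wherever $\sigma_i>0$;
\item[(b)] wherever $\max_ae_a\ge\frac12$, some $\sigma_i$ equals $1$;
\item[(c)] on a connected set that satisfies $R_i$, some $e_a$ is positive throughout.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i=\lceil m2^{-i}\rceil$ and let $q_i$ be the $m_i$-th largest of the $e_a$. Put $m_{-1}=m$ and $q_{-1}=0$, and define
\[
\sigma_i=\clip{8(i+1)^2(q_i-q_{i-1})-1},\qquad z_a=\clip{8(i+1)^2(e_a-q_{i-1})}.
\]
The differences $q_i-q_{i-1}$ sum to $\max_ae_a$, and $\sum_i\frac1{4(i+1)^2}<\frac12$. This gives (b). Where $\sigma_i>0$, at least $m_i$ of the $z_a$ equal $1$, and at most $m_{i-1}\le4m2^{-i}$ are nonzero. Apply Lemma~\ref{lem:sample} to such vectors $z$, with $2^{i+2}$ uniformly random coordinates and with $\mathcal U$ the family of all nonempty sets. Its hypothesis holds since $e^{-4}<0.02$. It needs $O(m(i+1)2^{-i})$ copies, and each is $O((i+1)^32^iv)$-Lipschitz. These copies form $R_i$. Part (c) holds because $z_a>0$ implies $e_a>0$.
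\end{proof}

\begin{lemma}[Freezing]\label{lem:freeze}
Let $f$ have slope $1$ on a domain $Z$. Let $0<\tau\le\omega$ and $\lambda\ge8$, and let $j,I$ be positive integers. Suppose we are given $I$ lists, called \emph{gates}, each of at least $j$ functions of slope $1$, called its \emph{agents}. Let $h:Z\to[0,1]$ have slope $1/\tau$. Suppose that wherever $h>0$, each gate has at most $j\omega/(8\tau)$ agents $u$ with $|u|<4\omega$.

Then each gate $i$ has an \emph{exit label} $e_i$ on $Z$, of slope $2\lambda/\tau$ and with $0\le e_i\le h$, such that:
\begin{enumerate}
\item[(a)] On $\{e_i>0\}$ there is a function $t_i$ of slope $\lambda$, with values in $[0,\omega]$, such that fewer than $j$ agents of the gate satisfy $|u-t_i|<\tau e_i$.
\item[(b)] On an open set containing $\{h=1,\ \max_ie_i<1\}$ there is a function $\tilde f$ of slope $(4/\lambda)^I$ with $|\tilde f-f|\le4\omega/\lambda$.
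\item[(c)] If $j=1$ and $e_i>0$ on a connected set, then an agent of the gate that exceeds $\omega$ at one point of the set is positive on all of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the gates from $0$, and put $f_0=f$, $h_0=h$ and $v_i=(4/\lambda)^i$. Suppose that $h_i$ has slope $2\lambda/\tau$ and that $f_i$ has slope $v_i$ on $D_i=\{h_i>0\}$. On $D_i$ let $t_i=\dist(\lambda f_i/v_i,\,2\omega\Z)$, and let $\tau g_i$ be the $j$-th smallest value of $|u-t_i|$ over the agents of gate $i$. Define
\[
e_i=\min(h_i,g_i),\qquad h_{i+1}=\min(h_i,\clip{2-g_i}),
\]
both being $0$ outside $D_i$. They have slope $2\lambda/\tau$ by Fact~\ref{fact:slope}(a). Part (a) holds by definition. Part (c) follows because $u-t_i$ cannot change sign on the set.

We claim that $f_i$ varies by less than $v_{i+1}\omega/2$ on every path in $D_{i+1}$ of length at most $\omega/2$. Otherwise $\lambda f_i/v_i$ varies by at least $2\omega$, so on some subpath, possibly reversed, $t_i$ goes from $0$ to $\omega$. On that subpath, $t_i$ minus the elapsed time goes from $0$ to at least $\omega/2$. Mark the first times at which it equals $0,4\tau,8\tau,\dots$. There are more than $\omega/(8\tau)$ marks, and at each mark at least $j$ agents have $|u-t_i|<2\tau$. Between two marks $t_i-u$ increases by at least $4\tau$ for every agent, so no agent is counted twice. Every counted agent had $|u|<\omega+2\tau+\omega/2<4\omega$ at the start of the subpath. This contradicts the hypothesis and proves the claim.

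So $f_i$ changes by at most $v_{i+1}(\Theta+\omega/2)$ along a path of length $\Theta$ in $D_{i+1}$. Fact~\ref{fact:slope}(b) gives $f_{i+1}$ on $D_{i+1}$, of slope $v_{i+1}$ and within $v_{i+1}\omega/2$ of $f_i$. Take $\tilde f=f_I$. The errors sum to at most $4\omega/\lambda$. Finally, if $h_i=1$ and $e_i<1$ then $g_i<1$, so $h_{i+1}=1$. Hence $D_I$ contains the set in (b).
\end{proof}

\subsection{Carriers}

\begin{definition}
Let $T$ be a continuous matrix-valued function on $\R^N$, with $N$ columns. A $\Lambda$-Lipschitz function $s:\R^N\to\R$ is a \emph{$(\Lambda,\Delta)$-carrier} for $T$ if
\[
\Big\|\int T\,dz\Big\|\le3\Theta+\frac1\Lambda
\]
for every path of length $\Theta\le1$ on which $s$ is frozen. Here $s$ is \emph{frozen} on a path if it stays within $\Delta$ of a $\frac1\Lambda$-Lipschitz function of time.
\end{definition}

\begin{proposition}\label{prop:carrier}\leavevmode
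\begin{enumerate}
\item[(a)] Let $b$ be sufficiently large and let $K\le b^{1.001}$. Suppose that, apart from zero columns, $T$ is block diagonal with at most $b^6$ blocks of size $K\times b$. Suppose its entries are $b^4$-Lipschitz and at most $b^{-0.9}$ in absolute value. Then $T$ has a carrier with $\Lambda=\exp(b^{6.92})$ and $\Delta=\exp(-b^{17})$.
\item[(b)] For $g\ge2$, the $q\times q$ identity matrix multiplied by $g$ has a carrier with $\Lambda=g^{Cq}$ and $\Delta=\Lambda^{-9q}$.
\end{enumerate}
\end{proposition}

In (a) the norm of $T$ can be $b^{0.1}$, and $\ln\Lambda$ is much smaller than the number $b^7$ of variables.

\begin{proof}
We build a scalar function $s$, a vector function $V$ and a matrix function $A$ in $Q$ steps, starting from $s=0$, $V=0$ and $A=T$. Each step barely changes the integrals of $A\,dz+V\,ds$, and at the end $\|A\|\le2$.

\head{One Step} The data of a step are a column vector $a$, a row vector $n$, real weights with $\beta_0+\beta_1=1$, positive numbers with $p_0+p_1=1$, and a cutoff $\eta\in[0,1]$. They may depend on $z$. The first four need only be defined where $\eta>0$, and $n$ must be locally constant there. We specify $an$ and the weights by a \emph{splitting} $X=\beta_0X_0+\beta_1X_1$ of some matrix $X$, with $X_1-X_0=an$.

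Cut $\R/\Z$ into the arcs $[0,p_0]$ and $[p_0,1]$. Let $J_i$ be the closed middle part of arc $i$, of relative length $1-b^{-4}$. Let $\rho_i\le(1+b^{-3})/p_i$ be the symmetric trapezoidal probability density of that height with support $J_i$. Let $\chi$ be the piecewise linear function equal to $i$ on $J_i$. Let $\zeta$ be the piecewise linear function equal to $1$ on $J_0\cup J_1$ and to $0$ at the two cut points. Put $\alpha=\beta_0\rho_0+\beta_1\rho_1$. The functions
\[
\alpha-1\qquad\text{and}\qquad\alpha\cdot(\chi-\beta_1)=\beta_0\beta_1(\rho_1-\rho_0)
\]
have mean zero. Let $\Phi$ and $\Psi$ be their periodic primitives vanishing at $0$.

In step number $j$ put $h=h_j=\Lambda^{-5j}$, $\theta=(s+nz)/h$ and $u=\clip{2\eta-1}(\chi(\theta)-\beta_1)a$, and set
\[
s^+=s+h\clip{2\eta}\Phi(\theta),\qquad A^+=A+un,\qquad V^+=V+u .
\]
Nothing changes where $\eta=0$. Where $\eta=1$ and $\theta\in J_i$, we have $A^+-A=X_i-X$.

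Call $\hat\alpha=1+\clip{2\eta}(\alpha(\theta)-1)$ the \emph{multiplier} of the step. It equals $\alpha(\theta)$ wherever $\eta\geq\frac12$. Write $\approx$ for equality up to terms that are $h$ times a derivative of $V$ or of the data, with bounded coefficients. At almost every time along any path,
\begin{equation}\label{eq:s}
ds^++n\,dz\approx\hat\alpha\,(ds+n\,dz),
\end{equation}
and therefore
\begin{equation}\label{eq:form}
\begin{split}
(A^+dz+V^+ds^+)-(A\,dz+V\,ds)&=u\,(ds^++n\,dz)+V(ds^+-ds)\\
&\approx d\big[h\clip{2\eta-1}\Psi(\theta)\,a+(s^+-s)V\big].
\end{split}
\end{equation}

\head{The Steps for Part (a)} We treat the blocks in turn, each in three phases, and start each block with $\eta=1$. After every step of the first two phases we replace $\eta$ by $\min(\eta,\zeta(\theta))$. The \emph{outcome} of such a step is the index of the arc containing $\theta$. All earlier outcomes in the block are locally constant where $\eta>0$, so the data may depend on them. Put $\gamma=2b^{-0.9}$ and $M=e^{b^2}$.

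\emph{Phase 1.} Split each entry of the block of $T$ into $-\gamma$ and $\gamma$, with $p_i=\beta_i\in[\frac14,\frac34]$. The outcomes determine a matrix $S$ with entries $\pm\gamma$.

\emph{Phase 2.} Repeat the following while $S\ne0$. Take the first nonzero row $r$. Split it into $0$ and $M$ times itself, with $\beta_1=1/M$ and $p_1=b^{-0.1}$, and update $S$ according to the outcome. If the outcome is $1$, split the columns $c$ with $S_{rc}\ne0$ in the same way, one after another, until one has outcome $1$. If none does, row $r$ has become zero. If column $c$ does, write $S_{rc}=M^2x$ and call $x$ a \emph{pivot}. Put $R=S_{\cdot c}S_{r\cdot}/S_{rc}$ and $\mu=M^2|x|$, and perform the splitting
\begin{equation}\label{eq:fold}
R=\frac{1+\mu}2\cdot\frac R\mu+\frac{1-\mu}2\cdot\frac{-R}\mu
\end{equation}
with $p_0=p_1=\frac12$. Then replace $S$ by $S-R$.

The factors $M$ cancel in $S-R$, which is the usual Schur complement. So each nonzero entry of $S$ at the start of a repetition is $\gamma$ times a ratio of minors of a sign matrix, and its absolute value lies between $\gamma/b!$ and $\gamma\, b!$. Hence $\mu\ge1$, one entry of $R/\mu$ is $\pm1$, and the others are at most $b!^2/M\le b^{-3}$ in absolute value. Also, the product of $t$ successive pivots is, up to sign, a $t\times t$ minor of the matrix from Phase~1. By Hadamard's inequality its absolute value is at most $(\gamma\sqrt b)^t$.

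\emph{Phase 3.} Let $\mu$ be the larger of $1$ and half the norm of the block of $A$ after Phase~2. Apply \eqref{eq:fold} to each column $R$ of that block, with $n$ a coordinate vector, $\eta=1$ and $p_1=b^{-0.1}$. Each column is multiplied by a number in $[-\frac1\mu,\frac1\mu]$, so the block ends with norm at most $2$ at every point.

\head{The Multipliers} We claim that at every point the multipliers of one block have product at most $\exp(b^{0.91})$ in absolute value. If $\eta$ ever drops below $1$, the first step at which it does so has multiplier $0$. Otherwise, after Phase~2 the block of $A$ is a sum of at most $b$ matrices $\pm R/\mu$, whose entries $\pm1$ lie in distinct rows. Its norm is at most $2$, so $\mu=1$ in Phase~3. The multipliers are then bounded as follows.
\begin{itemize}
\item Phase~1 contributes at most $(1+b^{-3})^{Kb}\le2$.
\item Each row or column step with outcome $0$, and each step of Phase~3, contributes at most $1+2b^{-0.1}$. There are at most $K+2b$ of these.
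\item Each row or column step with outcome $1$ contributes at most $2b^{0.1}/M\le1$. The splitting \eqref{eq:fold} for a pivot $x$ contributes at most $3M^2|x|$, and it comes with two such steps. So $t$ pivots contribute at most $(12b^{0.2}\gamma\sqrt b)^t=(24b^{-0.2})^t\le1$.
\end{itemize}
This proves the claim.

\head{The Estimates} A block takes at most $b^3$ steps, so $Q\le b^9$. Put $M_0=e^{b^3}$. It bounds the data, the numbers $1/p_i$, the norms of $A$ and $V$, the periodic functions, and their Lipschitz constants in $(\theta,\beta,p)$. Apart from $\eta$, the data that are not locally constant are $M_0$-Lipschitz functions of earlier values of $A$. Note that $\Lambda$ exceeds any fixed power of $QM_0$.

We show by induction that after step $j$ the function $s$ is $\Lambda$-Lipschitz and $A,V,\eta$ are $\Lambda^2/h_j$-Lipschitz. The increments in a step are continuous and vanish where $\eta=0$, so it suffices to estimate them where $\eta>0$. The terms hidden by $\approx$ in step $j$ are at most $h_jM_0^{O(1)}\Lambda^2/h_{j-1}\le\Lambda^{-2}$ per unit length. The new $A,V,\eta$ have Lipschitz constants at most $M_0^{O(1)}(\Lambda^2/h_{j-1}+\Lambda/h_j)\le\Lambda^2/h_j$. By \eqref{eq:s}, along any path $|\dot s^+|\le|\hat\alpha||\dot s|+M_0^3$. A run of consecutive steps consists of complete blocks and at most two incomplete ones. Hence
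\[
|\dot s^+|\le QM_0^3\cdot M_0^{2b^3}\exp(b^6\cdot b^{0.91})\le\Lambda ,
\]
which completes the induction.

Now take a path of length $\Theta\le1$ on which the final $s$ is within $\Delta$ of a $\frac1\Lambda$-Lipschitz function $\tilde s$. Integrating $V\,d(s-\tilde s)$ by parts gives
\[
\Big\|\int V\,ds\Big\|\le M_0\Theta/\Lambda+\Delta\,(2M_0+\Lambda^{5Q+2}).
\]
The bracket in \eqref{eq:form} has norm at most $\Lambda^{-4}$. Summing \eqref{eq:form} over all steps and using $\Delta\le\Lambda^{-5Q-4}$, we get
\[
\Big\|\int T\,dz\Big\|\le2\Theta+\Big\|\int V\,ds\Big\|+Q(\Lambda^{-2}\Theta+2\Lambda^{-4})\le3\Theta+\frac1\Lambda .
\]

\head{Part (b)} Run only Phase~3, with $\mu=g$ and $p_0=p_1=\frac12$, and with $b=2$ in the definition of $J_i$ and $\rho_i$. There are $Q=q$ steps, each multiplier is at most $3g$ in absolute value, and we may take $M_0=(gq)^{O(1)}$. The same estimates hold with $\Lambda=g^{Cq}$.
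\end{proof}

\subsection{The Reduction Step}

Define the \emph{weight} of a row of size $L$ and slope bound $v$ as $W(L,v)=L^{0.999}v^{0.001}$. It is at least $\min(L,v)$. We now replace $B$ rows by rows of smaller total weight. Different new rows are needed at different points. This is recorded by a few functions called \emph{guards}, and the new labels take approximate values of the guards as parameters.

\begin{lemma}\label{lem:step}
There are constants $b$, $B$ and $\kappa\ge B\geq 12$, with $B$ a power of $b$, such that the following holds for all large $L$. Regard the coordinates of $Z=[0,1]^{B\times L}$ as $B$ input rows. Let $P$ be the set where each input row has at least $L/2$ entries equal to $1$. There are a map $\sigma:Z\to[0,1]^q$, whose $q\le\kappa\ln L$ coordinates are the guards, and output rows whose labels are functions of $(z,\pi)\in Z\times\R^q$. Call $z$ \emph{compatible} with $\pi$ if $z\in P$ and $\|\sigma(z)-\pi\|<\frac13$.

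The guards and output rows are divided into classes. Each class has an index $i\ge0$ with $2^i\le2BL$, and at most four classes share an index. Moreover:
\begin{enumerate}
\item[(a)] A class of index $i$ has $1$ or $B/b$ rows, of a common size $L'$ with $L/(\kappa4^i)\le L'\le\kappa L$. Its labels and guards are $\kappa4^i$-Lipschitz. Its labels use only the entries of $\pi$ that belong to its own guards.
\item[(b)] The class has a number $v'\ge1$ such that, for fixed $\pi$, its rows are $v'$-good at every compatible $z$. The sum of $W(L',v')$ over its rows is at most $\frac1{100}2^{-0.4i}\cdot B\,W(L,1)$.
\item[(c)] For fixed $\pi$, a connected set of compatible points that satisfies all output rows satisfies all input rows.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large integer $b$. Let $\Lambda$ and $\Delta$ be as in Proposition~\ref{prop:carrier}(a). Put $K=\lfloor b^{1.001}\rfloor$ and $G=\lceil\exp(b^{18})\rceil$, and let $B$ be the least power of $b$ that is at least $G^4$. Divide the input rows into \emph{groups} of $b$. A group has $L$ columns, each consisting of $b$ coordinates.

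\head{Merged Labels} For each group apply Lemma~\ref{lem:sample} to the coordinates of $r=\lceil\log_2(100b)\rceil$ random columns, so that $n=br$. Let $\mathcal U$ consist of the sets that meet all $b$ rows. Take $L'=\lceil bL\ln^2b\rceil$ copies, which we call \emph{merged labels}. A column chosen by a given label is chosen $O(b\ln^3b)$ times in expectation. By Markov's inequality, we can fix a sample for which Lemma~\ref{lem:sample}(c) holds and at most $1\%$ of the labels use a column chosen more than $K$ times. Replace those labels by $0$. At every point of $P$, at least $0.89L'$ merged labels equal $1$. A connected set on which one is positive satisfies all rows of its group.

For each remaining label $\phi$, let $\bar\phi$ be its average over cubes of side $b^{-2}$ in $\R^n$. Then $|\bar\phi-\phi|\le\frac14$. The partial derivatives of $\bar\phi$ are bounded by $\Gamma_n$ and are $2b^2n\Gamma_n$-Lipschitz. For each column form a $K\times b$ matrix, padded with zeros, with one matrix row for each time the column is chosen. That row is the gradient of $\bar\phi$ in the corresponding $b$ variables, divided by $\Gamma_nb^{0.9}$. Divide the columns of the group into $\lceil L/b^6\rceil$ sets of at most $b^6$, and give each set a carrier by Proposition~\ref{prop:carrier}(a).

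Consider a path of length at most $b^{-0.95}$ on which the carriers of all $r$ columns of $\phi$ are frozen. On it $\bar\phi$ changes by at most $r\Gamma_nb^{0.9}(3b^{-0.95}+1/\Lambda)\le\frac14$. Therefore
\begin{equation}\label{eq:stay}
\text{if $\phi=1$ at the start of such a path, then $\phi>0$ on all of it.}
\end{equation}

\head{First Gates} Give each carrier $I=\lceil3b^{6.92}\rceil$ gates. Each gate chooses $b^{40}$ random coordinates from every one of the $B$ input rows. Its agents are the functions $z_a-\theta$, with offsets from Fact~\ref{fact:lists}(b) for $\omega=1/G$. For a gate, let $\cov$ be the minimum over the input rows of its largest chosen coordinate in that row. For a carrier, let $\cov$ and $\gap$ be the minima over its gates. Apply Lemma~\ref{lem:freeze} to $f=s/\Lambda$, where $s$ is the carrier, with
\[
\omega=1/G,\quad \tau=\frac1{8000Bb^{40}},\quad\lambda=8,\quad j=1,\quad h=\min\big(\clip{10\cov-3},\clip{G\gap-4}\big).
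\]
We have $2^{-I}\le\Lambda^{-2}$ and $\Lambda/G\le\Delta$. So $s$ is frozen on any path along which $\cov\ge0.4$, $\gap\ge5/G$ and its exit labels are below $1$. In all there are at most $BLb^{-0.07}$ of these exit labels, and they have slope $Bb^{41}$.

\head{Second Gates} A path can change a gap by $1/G$ very quickly, so we also freeze the gaps. Divide the carriers into as few \emph{bundles} of at most $G$ carriers as possible. Let $\gap^*$ be the least gap in a bundle. Give the bundle one gate, which chooses $G^2$ random coordinates from every input row and has agents $z_a-0.1$. Let $\cov^*$ be the function $\cov$ of this gate. Apply Lemma~\ref{lem:freeze} to $f=\gap^*$ with
\[
\omega=0.1,\quad\tau=\frac1{80BG^2},\quad\lambda=G,\quad j=I=1,\quad h=\clip{10\cov^*-3}.
\]
The hypothesis holds because the gate has only $\omega/(8\tau)$ agents. On a path of length at most $\frac1{20}$ along which $\cov^*\ge0.4$ and the exit label is below $1$, the function $\gap^*$ changes by at most $1/G$. There are at most $BL/G$ of these exit labels, and they have slope $BG^4$.

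By Lemma~\ref{lem:freeze}(c), a connected set on which an exit label of either kind is positive satisfies all input rows. Let $E$ be the maximum of all exit labels, and let $\Omega=\{E<1\}$.

\head{Health} Define the \emph{health} of a column, from its carrier and that carrier's bundle, as
\[
\min\big(\clip{2\cov-1},\ \clip{2\cov^*-1},\ \clip{G\gap^*-6}\big).
\]
Suppose it is positive at $z$, and take a path in $\Omega$ from $z$ of length at most $b^{-0.95}$. Along the path $\cov$ and $\cov^*$ stay above $0.4$. Hence $\gap^*$ stays above $5/G$, and so the carrier is frozen on the path.

Fix the random choices so that Fact~\ref{fact:lists}(a) holds for both kinds of gate in every input row. At a point of $P$, fewer than $4BL/b^{40}$ first gates have $\cov<1$, and fewer than $4BL/G^2$ bundles have $\cov^*<1$. By Fact~\ref{fact:lists}(b), fewer than $LG^2$ first gates have gap below $7/G$. So the number of columns with health below $1$ is at most
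\[
b^6\big(4BL/b^{40}+4BL/G+LG^3\big)\le5BL/b^{34}.
\]
For a group, let $\psi$ be the $\lceil L/b\rceil$-th smallest health of its columns. At a point of $P$, at most $5B/b^{33}$ groups have $\psi<1$.

\head{Output Rows} To \emph{switch} a function $y$ by a guard is to replace it by $\max(y,\clip{2-3\pi_0})$, where $\pi_0$ is the entry of $\pi$ for that guard. If the guard is $0$ at some compatible point, the result is identically $1$. If the guard is $1$ at some compatible point, the result is $y$. We build three kinds of row.

\emph{Slow rows.} Each group gets a row with one label
\[
\min\big(\clip{b^{0.95}\dist_\Omega(z,\{\phi=0\})},\ \clip{4-4E}\big)
\]
for each merged label $\phi$, extended by $0$ outside $\Omega$. These labels are $4BG^4$-Lipschitz by Fact~\ref{fact:slope}(a), and they are positive only where $\phi>0$. Switch them by the guard $\min(\clip{2\psi},\clip{3-4E})$. Suppose this guard is positive at $z\in P$. Then $E<\frac34$, so the labels are $b^{0.95}$-Lipschitz near $z$. Fewer than $L/b$ columns have health $0$, and they are used by at most $KL/b\le0.01L'$ merged labels. By \eqref{eq:stay}, at least $0.88L'$ labels equal $1$ at $z$. The slow rows form one class of index $0$.

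\emph{The spare row.} Switch the coordinates of each group by the guard $\clip{2-2\psi}$. At a compatible point, the switched vector lies in $P$ and has at most $BL/b^{31}$ entries other than $1$. Apply Lemma~\ref{lem:sample} to such vectors. Use $\lceil\log_2(100B)\rceil$ random coordinates from each input row, and let $\mathcal U$ consist of the sets that meet every input row. Since $\ln B\le5b^{18}$, this gives a row of size $\lceil BL/b^{11}\rceil$ and slope $Bb^{38}$. It forms a class of index $0$.

\emph{Exit rows.} Apply Lemma~\ref{lem:dyadic} to each of the two lists of exit labels, and switch each $R_i$ by the guard $\sigma_i$. Each $R_i$ is a class of index $i$.

Part (a) holds for a large enough $\kappa$, and we have checked goodness. After division by $B\,W(L,1)$, the weights of the classes are as follows.
\[
\begin{array}{l|c|c|c|c}
\text{class}&\text{rows}&\text{size}&\text{slope}&\text{relative weight}\\\hline
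\text{slow}&B/b&O(bL\ln^2b)&b^{0.95}&O(b^{-0.00005}\ln^2b)\\
\text{spare}&1&O(BLb^{-11})&Bb^{38}&O(b^{-10})\\
\text{first exit}&1&O(BLb^{-0.07}2^{-i/2})&O(Bb^{41}4^i)&O(b^{-0.02}2^{-0.4i})\\
\text{second exit}&1&O(BLG^{-1}2^{-i/2})&O(BG^44^i)&O(G^{-0.99}2^{-0.4i})
\end{array}
\]
The implied constants do not depend on $b$, so (b) holds when $b$ is large.

For (c), take any point of the connected set. If $E\ge\frac12$ there, some exit row has guard $1$. Then an exit label is positive on the set, and all input rows are satisfied. Otherwise consider a group. If $\psi\ge\frac12$, the guard of its slow row is $1$. If $\psi\le\frac12$, its guard in the spare row is $1$. In both cases the set satisfies the rows of that group.
\end{proof}

\subsection{Iterating the Reduction}

\begin{theorem}\label{thm:level}
There is a constant $0<\delta\le\frac1{100}$ such that the following holds for large $d$, with $\xi=d^{-1/100}$. There is a $1$-Lipschitz, $\Z^d$-periodic map $F:\R^d\to\R^m$ with $m\le d^{1-\delta}$. There is also a finite family of periodic rows on $\R^d$, depending continuously on a parameter $t\in\R^m$, such that on $X_t=\{x:\|F(x)-t\|<\xi\}$:
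\begin{enumerate}
\item[(a)] each row $R$ is $v_R$-good at every point, where $v_R\ge1$ and $\sum_Rv_R\le d^{1-\delta}$;
\item[(b)] every connected set that satisfies all the rows has diameter at most $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H=d^{1/3100}$ and $n=\lceil H^2\rceil$. Divide the coordinates into $B_0$ blocks of size at most $n$, possibly empty, where $B_0$ is a power of $b$ in $[d/n,\,bd/n]$. For each block take the row with labels
\[
\Big\langle4n\min_{a\text{ in the block}}\dist\big(x_a-\tfrac l{2n},\,\Z\big)\Big\rangle,\qquad l\in[2n].
\]
A coordinate makes at most one label less than $1$, so these rows are $4n$-good everywhere. A connected set that satisfies all of them has diameter at most $1$. Their total weight is $O(d)$.

A \emph{type} is a family of rows with a common size $L$ and slope bound $v$. The initial rows form a type, to which we assign \emph{cost} $1$. We expand every type of cost less than $H$, by dividing its rows into sets of $B$ and composing each set with Lemma~\ref{lem:step}. Each set has its own guards and parameters. A class of index $i$ gives a child type, whose slope bound is $vv'$ and whose cost is $\kappa4^i$ times that of the parent. Types of cost at least $H$ are \emph{terminal}.

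In an expanded type the number of rows is a power of $b$ between $B_0/H$ and $B_0$, and $H\le L\le4H^3$. So the expansions are possible, and every type has cost at most $H^8$. The reciprocal costs of the children of a type sum to at most half of its own. Hence at most $2H$ types are expanded, and the number of guards is $O(HB_0\ln d)=O(d\ln d/H)$.

Choose $0<\rho\le\frac1{20}$ with $\kappa^\rho\le2$. Since
\[
\sum_{i\ge0}4\cdot\frac{2^{-0.4i}}{100}\,(\kappa4^i)^\rho<1,
\]
an expansion does not increase the sum of $\text{weight}\times\text{cost}^\rho$ over the current rows. Therefore
\begin{equation}\label{eq:terminal}
\sum_{\text{terminal rows}}\min(L,v)\le\sum_{\text{terminal rows}}W(L,v)=O(dH^{-\rho}).
\end{equation}

Let $\pi$ now be the vector of all parameters. Every label $y(x,\pi)$ and every guard $\sigma(x,\pi)$ is $H^{11}$-Lipschitz. A guard depends only on the parameters of earlier generations, so there is a unique $\bar\pi(x)$ with $\sigma(x,\bar\pi(x))=\bar\pi(x)$. Put $\bar y(x)=y(x,\bar\pi(x))$. After this substitution, a class of index $i$ multiplies Lipschitz constants by at most $(\kappa4^i)^2$, by Lemma~\ref{lem:step}(a). So $\bar\pi$ and all the $\bar y$ are $H^{19}$-Lipschitz.

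Let the coordinates of $H^{19}F$ be those of $\bar\pi$, together with the functions $\bar y$ for all terminal rows with $L\le v$. Given $t$, let $\pi$ be the part of $H^{19}t$ that corresponds to $\bar\pi$. The family in the theorem consists of the terminal rows with $L>v$, evaluated at this $\pi$. By \eqref{eq:terminal} and the count of guards, the bounds on $m$ and $\sum v_R$ hold for a small constant $\delta$.

Since $\xi=H^{-31}$, on $X_t$ we have $\|\bar\pi(x)-\pi\|<H^{-12}$, and hence $\|\sigma(x,\pi)-\pi\|\le2/H<\frac13$. By induction down the tree of types, all rows are good on $X_t$ with their stated slope bounds. This gives (a).

A label $y(\cdot,\pi)$ of a terminal row with $L\le v$ varies by at most $4/H$ on $X_t$. Some label of the row equals $1$ at a given point, so $X_t$ itself satisfies that row. A connected set as in (b) therefore satisfies all terminal rows. By Lemma~\ref{lem:step}(c) it satisfies the initial rows, so its diameter is at most $1$.
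\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:range}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta,\xi,F$ from Theorem~\ref{thm:level}, and let $\eps=10^{-8}\delta\,\frac{\ln d}d$.

\head{Freezing $F$} Give each coordinate of $F$ a set of $I=\lceil\log_2d\rceil$ gates. Each gate has the $d$ agents $u_a=\dist(x_a,\Z)-\theta_a$, with its own offsets from Fact~\ref{fact:lists}(b) for $\omega=\xi/10$. The gap of a coordinate of $F$ is the least gap of its gates. At each point, fewer than $\omega^{-2}$ coordinates have gap below $7\omega$. Apply Lemma~\ref{lem:freeze} to each coordinate $f$ of $F$, with
\[
\tau=1000\eps,\quad j=\lceil8000\tau d\rceil,\quad\lambda=8,\quad h=\clip{\gap/\omega-4}.
\]
Let $E$ be the maximum of the $mI$ exit labels. These labels are $0.016/\eps$-Lipschitz. On $\Omega=\{E<1\}$ let $\tilde F$ have the coordinates $f+\clip{\gap/\omega-5}(\tilde f-f)$. Then $\|\tilde F-F\|\le\omega/2$. Each coordinate of $\tilde F$ has slope $2$, and it has slope $1/d$ where its gap exceeds $6\omega$. All these functions are periodic by construction.

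\head{A Single Row on $\Omega$} We define a random periodic open set $U\subseteq\Omega$. Take a uniformly shifted grid of open cubes of side $\xi$ in $\R^m$, and a uniform threshold $\vartheta\in(0,1)$. For each cube, with center $t$, choose $r=\lceil2\log_2d\rceil$ random labels from each row of Theorem~\ref{thm:level} at parameter $t$. Put $x$ in $U$ if all of the following hold: $\tilde F(x)$ lies in a cube, no label chosen for that cube equals $\vartheta$ at $x$, and each row has a chosen label above $\vartheta$ at $x$. On a connected subset of $U$, the cube and the comparisons with $\vartheta$ are constant. Such a set lies in $X_t$ and satisfies all the rows, so it has diameter at most $1$.

Let $w=d^{-1+\delta/2}<\omega$ and fix $x\in\Omega$. The probability that $U$ fails to contain all points at $\dist_\Omega$-distance less than $w$ from $x$ is at most
\[
\frac{2w(1+2\omega^{-2})}{\xi}+2wr\,d^{1-\delta}+d\,2^{-r}\le d^{-\delta/3}.
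\]
The three terms correspond to the three conditions that define $U$.

Take $L=\lceil12d/\delta\rceil$ independent copies $U_1,\dots,U_L$. At least half of them fail at $x$ with probability at most $2^Ld^{-\delta L/6}<d^{-d}$. By periodicity, we can fix copies of which at least half succeed at every point of $\Omega\cap\frac1d\Z^d$. Each point of $\Omega'=\{E<0.8\}$ is joined to such a point by a segment in $\Omega$ of length at most $1/d$. Put $v=2/w$. The labels
\[
y_l=\clip{v\dist_\Omega(x,\Omega\setminus U_l)},\qquad l\in[L],
\]
form a row that is $v$-good on $\Omega'$. A connected set that satisfies it has diameter at most $1$.

\head{Slowing the Coordinates} Put $q=\lfloor(\ln d)^{1/3}\rfloor$, $g=\ln^2d$, $J=\lceil\ln^4d\rceil$ and $\omega'=1/(10v)$. Divide the coordinates of $\R^d$ into $\lceil d/q\rceil$ blocks of size at most $q$. Give each block the $(\Lambda,\Delta)$-carrier $s$ of Proposition~\ref{prop:carrier}(b). Both $\Lambda$ and $1/\Delta$ are at most $g^{O(q^2)}=d^{o(1)}$.

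Give each block one gate, with agents $(y_l-0.1)/v$ for $J$ random indices $l$, and let $\cov$ be the largest of those $y_l$. By Fact~\ref{fact:lists}(a) we may assume that, at each point of $\Omega'$, fewer than $4L/J$ blocks have $\cov<1$. Apply Lemma~\ref{lem:freeze} on $\Omega'$ to $f(x)=\omega's(x/\omega')/\Lambda$, with $\omega'$ in place of $\omega$ and
\[
\tau=\frac{\omega'}{8J},\quad\lambda=d^{\delta/8},\quad j=I=1,\quad h=\clip{10\cov-3}.
\]
The new exit labels have slope $d^{1-\delta/4}=o(1/\eps)$. By Lemma~\ref{lem:freeze}(c), a connected set on which one of them is positive has diameter at most $1$. Let $E'$ be their maximum, and let $\Omega''=\{x\in\Omega':E'(x)<1\}$.

Fix a block and let $D=\Omega''\cap\{\cov>0.4\}$. We have $4\Lambda/\lambda\le\min(\Delta,1/\Lambda)$, so after rescaling by $1/\omega'$ the carrier is frozen on every path in $D$. A coordinate $x_a$ of the block therefore changes by at most $4\omega'/g$ on a path in $D$ of length at most $\omega'$. By Fact~\ref{fact:slope}(b), on $D$ it is within $4\omega'/g$ of a function $\hat x_a$ of slope $4/g$. On $\Omega''$ define
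\[
\tilde x_a=x_a+\clip{10\cov-5}\,(\hat x_a-x_a).
\]
This function is within $o(1)$ of $x_a$. It has slope $2$, and it has slope $4/g$ where $\cov>0.6$.

\head{The Partition} We color the points of $\R^d$ with three disjoint palettes, always making the first admissible choice. The members of the partition are the color classes. Two points of a closed $\eps$-ball are within $2\eps$ of each other, so we examine the ball $N_x$ of radius $2\eps$ about a point $x$.

\emph{Case 1: $E(x)\ge\frac12$.} Choose a gate of $F$ whose exit label is at least $\frac12$ at $x$, and let $t$ be its function from Lemma~\ref{lem:freeze}(a). Round $x_a$ to the nearest point of $\Z$ if $u_a<t$, and to the nearest point of $\Z+\frac12$ otherwise. The color is the gate together with the rounded point. Rounding moves a point by at most $0.4$, so the color classes have diameter less than $1$.

The exit label is positive on $N_x$, so there each $u_a-t$ differs from its value at $x$ by at most $18\eps$. Fewer than $j_0=\lceil8\cdot10^6\eps d\rceil$ coordinates have $|u_a-t|<500\eps$ at $x$. On $N_x$ each of these can be rounded in at most two ways, and every other coordinate in only one way. So an $\eps$-ball sees at most $m\lceil\log_2d\rceil2^{j_0}\le d^{1-\delta/2}$ colors of this palette.

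\emph{Case 2: $E(x)<\frac12\le E'(x)$.} Choose a block whose exit label $e$ is at least $\frac12$ at $x$. The color is the block together with the connected component of $\{e>0\}$ that contains $x$. This component has diameter at most $1$ and contains $N_x$. So an $\eps$-ball sees at most $\lceil d/q\rceil$ colors of this palette.

\emph{Case 3: $E(x)<\frac12$ and $E'(x)<\frac12$.} Here $N_x\subseteq\Omega''$. Let $M=d+\lceil d/\ln d\rceil$. For $l\in[M]$ consider the grid whose walls, in each coordinate, lie at $\frac12(\Z+l/M)$. Taken together, the walls are spaced $\frac1{2M}$ apart. If the block of $a$ has $\cov=1$ at $x$, then on $N_x$ the function $\tilde x_a$ ranges over an interval of length at most $16\eps/g<\frac1{2M}$, and so it meets at most one wall. There are at most $4Lq/J=O(d/\ln^3d)$ other coordinates, and each meets at most $16\eps M+1=O(\ln d)$ walls.

Hence fewer than $M$ grids are met, and $\tilde x(N_x)$ lies in a single cell of some grid. The color is that grid together with that cell. The color classes have diameter at most $\frac12+o(1)$, and an $\eps$-ball sees at most $M$ colors of this palette.

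For large $d$ the degree is therefore at most
\[
d^{1-\delta/2}+\lceil d/q\rceil+M\le d+\frac{2d}{(\ln d)^{1/3}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The upper bound is Theorem~\ref{thm:source}. For bounded $d$, the lower bound follows from $\eps^*(d,d+1)\ge\frac1{2d}$. For large $d$ and $k\le d^4$, it follows from Theorem~\ref{thm:main}.

Now let $k>d^4$. Fix $n_0$ such that Theorem~\ref{thm:main} gives degree at most $n^2$ in every dimension $n\ge n_0$. Let $n\ge n_0$ be least with $\frac{4\ln n}n\le\frac{\ln k}d$. Then $n\le d$, and $\frac{\ln n}n=\Omega(\frac{\ln k}d)$ because $n$ is least and $k\le2^d$. As in \cite{V23}, take the product of $\lceil d/n\rceil$ copies of the $n$-dimensional partition, and restrict it to $\R^d$. An $\ell_\infty$ ball is a product of balls. So the tolerance is $c\ln n/n$, the diameters are at most $1$, and the degree is at most $n^{2\lceil d/n\rceil}\le n^{4d/n}\le k$.
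\end{proof}

\section{Lower Bound on the Degree in the Euclidean Norm}\label{sec:euclid}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
All norms in this proof are Euclidean. For each member $U$, fix a point $z_U\in U$ and let $f_U(x)=\clip{1-\dist(x,U)/\eps}$. The partition is locally finite, and at most $k$ of these functions are positive at any point. Let $1=g_1\ge\dots\ge g_k\ge g_{k+1}=0$ be their largest values in order. Each $g_t$ is $\frac1\eps$-Lipschitz. Define the Lipschitz weights
\[
\mu_U=\sum_{s=1}^k\frac{\min(f_U,g_s)-\min(f_U,g_{s+1})}{s}.
\]
If $f_U=0$ then $\mu_U=0$. If $f_U=g_t$ then $\mu_U$ equals
\[
\nu_t=\sum_{s=t}^k\frac{g_s-g_{s+1}}s=\frac{g_t}t-\sum_{s=t+1}^k\Big(\frac1{s-1}-\frac1s\Big)g_s .
\]
The first form gives $\sum_U\mu_U=\sum_t\nu_t=g_1=1$. The second shows that $\nu_t$ is $\frac2{t\eps}$-Lipschitz. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. So at almost every point, the weight of the member of rank $t\le k$ has gradient of norm at most $\frac2{t\eps}$, and all other weights have gradient $0$.

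Let $\Phi=\sum_U\mu_Uz_U$. Whenever $\mu_U(x)>0$ we have $\|z_U-x\|\le2$, so $\|\Phi(x)-x\|\le2$. By Brouwer's theorem, the image under $\Phi$ of a ball of radius $R$ contains the concentric ball of radius $R-2$. Letting $R\to\infty$ in the area formula shows that the essential supremum of $|\det D\Phi|$ is at least $1$.

Almost everywhere, $D\Phi=\sum_U(z_U-x)\nabla\mu_U^{\,\top}$, and only members with $\mu_U(x)>0$ contribute. The Cauchy--Binet formula and Hadamard's inequality therefore give
\[
1\le\Big(\frac4\eps\Big)^d\sum_{S\subseteq[k],\ |S|=d}\ \prod_{t\in S}\frac1t .
\]
In particular $k\ge d$. Put $a=12/\eps$ and multiply by $3^d$. We obtain
\[
e^d\le\prod_{t=1}^k\Big(1+\frac at\Big)\le\exp\int_0^k\ln\Big(1+\frac at\Big)dt=\Big(1+\frac ak\Big)^k\Big(1+\frac ka\Big)^a\le e^a\Big(1+\frac ka\Big)^a .
\]
With $u=d/a=\eps d/12$, this says $k/d\ge(e^{u-1}-1)/u$. For $u\ge4$ the right side is at least $e^{u/2}/10$. For $u<4$ we have $k/d\ge1>e^{u/2}/10$.
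\end{proof}

\appendix
\section{Additional Facts}\label{sec:facts}

\begin{proof}[Proof of Fact~\ref{fact:slope}]
(a) Consider a segment of length $\Theta$ in $D$. If $h>0$ on it, the minimum changes by at most $v\Theta$. Otherwise $h$ vanishes somewhere on it, so the values at both ends lie in $[0,v\Theta]$.

(b) Use McShane's formula $\tilde f(z)=\inf_{z'\in D}\big(f(z')+v\dist_D(z,z')\big)$. The hypothesis gives $f-a\le\tilde f\le f$. The function $\tilde f$ has slope $v$, because $\dist_D$ locally agrees with the ordinary distance.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:lists}]
(a) Let $t=\lceil4L/r\rceil$, so that $em/t\le mr/L\le2^{r/2}$. The probability that some subset of size at least $L/2$ is missed by $t$ lists is at most $2^L(em/t)^t2^{-rt}\le2^{L-rt/2}\le2^{-L}$.

(b) Choose the offsets independently and uniformly, and fix an $\omega$-net of $[0,1]^N$ with at most $\omega^{-N}$ points. If a list has gap below $7\omega$ at $z$, then at the nearest net point more than $1000\omega n$ of its numbers are below $8\omega$. At a fixed net point, the expected count of such numbers is at most $160\omega n$. By the Chernoff bound, the count exceeds $1000\omega n$ with probability at most $2^{-1000\omega n}$. Different lists are independent. A union bound over net points and sets of lists bounds the probability of failure by $\omega^{-N}2^N2^{-1000N/\omega}<1$.
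\end{proof}

\end{document}
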